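\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{thrm*}{Theorem}
\newtheorem{thrm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmrk}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\perf}{\mathrm{perf}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bin}{Bin}
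\DeclareMathOperator{\EM}{EM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title{On the Range and Coherence of Equivalences\\ of Derived Exponential Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be an exponential functor over a ring $\kk$. Zakharov proved that, on the duals of simply connected perfect complexes, the monoidal functor $\LL F$ between homotopy categories depends only on the augmented coalgebra $F(\Z)$. For every $m$ we prove this for homotopy $m$-categories, on an explicit category of connected complexes, and we show that for torsion-free $\kk$ this category cannot be enlarged. For $m=1$ and $\kk=\Z$ it consists of the complexes with no $2$-torsion in $H_1$. For $\kk=\Z_{(p)}$ it contains all connected complexes iff $m\le p-2$, and all simply connected ones iff $m\le 2p-3$. The same sharp bounds hold for the Dold-Puppe-Thom isomorphism $H_*(K(A,n))\simeq\LL_*\Sym A[n]$. In particular, that isomorphism is functorial in all abelian groups $A$ for $n\ge2$, and also for $n=1$ once $2$ is inverted.
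\end{abstract}

\tableofcontents

\section{Introduction}
Let $\kk$ be a commutative ring and let $\mc L$ be the category of finitely generated free abelian groups. An \emph{exponential functor} is a strong symmetric monoidal functor $F\colon(\mc L,\oplus)\to(\Mod(\kk)^{\mathrm{flat}},\otimes)$. To give $F$ is to give the flat, commutative and cocommutative Hopf algebra $F(\Z)$. Standard examples over $\Z$ are the symmetric algebra $\Sym$, the group algebra $\Z\langle-\rangle$, the divided power algebra $\Gamma$ and the binomial algebra $\Bin$.

We write $H_j=H^{-j}$, so that $D^{<0}(\Ab)$ is the category of connected complexes and $D^{<-1}(\Ab)$ that of simply connected ones. For a perfect complex $P\in D^{\le0}(\Ab)$ put $P^\vee=\RHom(P,\Z)$. The simplicial and cosimplicial Dold-Kan correspondences define the derived functors $\LL F(P)$ and $\LL F(P^\vee)$ in $D(\kk)$.

Zakharov \cite{Zak} showed that an isomorphism of augmented coalgebras $F(\Z)\simeq G(\Z)$ gives a monoidal isomorphism $\LL F(P^\vee)\simeq\LL G(P^\vee)$ for $P\in D^{<-1}_{\perf}(\Ab)$, natural on the level of homotopy categories. He also observed that this fails for $P=\Z/2[1]$, and that it cannot hold on the level of $\infty$-categories. One is left with two questions: which complexes are allowed, and how coherent can the isomorphism be made?

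We measure coherence by the homotopy $m$-category $h_m$, in which mapping spaces keep their homotopy groups in degrees $<m$. An isomorphism of functors into $h_mD(\kk)$ is called \emph{$m$-natural}. Thus $m=1$ is the setting of \cite{Zak}, and $m=\infty$ is full coherence. For a prime $p$ and an indecomposable perfect complex $E$ define $\lambda_p(E)$ by the table
\begin{equation}\label{table}
\begin{array}{l|ccc}
E& n=1& n=2& n\ge3\\ \hline
\Z/p\,[n]& p-2& 2p-3& 2p-3\\
\Z/p^r[n],\ r\ge2& p-2& 2p-3& 2p-2\\
\Z[n]& p-1& 2p-2& 2p-2
\end{array}
\end{equation}
and by $\lambda_p(\Z/\ell^r[n])=\infty$ for primes $\ell\ne p$. For $P\in D^{<0}_{\perf}(\Ab)$ let $\lambda_\kk(P)$ be the infimum of the $\lambda_p(E)$, where $E$ runs over the indecomposable summands of $P$ and $p$ over the primes that are not invertible in $\kk$. Our main result answers both questions.

\begin{thrm*}[\ref{thrm:main}, \ref{cor:largest}]
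Let $1\le m\le\infty$.
\begin{enumerate}
\item Let $F,G$ be exponential functors. An isomorphism $F(\Z)\simeq G(\Z)$ of augmented coalgebras gives an $m$-natural monoidal isomorphism
$$\LL F(P^\vee)\simeq\LL G(P^\vee)$$
on the category of all $P\in D^{<0}_{\perf}(\Ab)$ with $\lambda_\kk(P)\ge m$.
\item If $\kk$ is torsion-free, this is the largest full subcategory of $D^{<0}_{\perf}(\Ab)$, closed under finite sums and summands, on which the first assertion holds. On a larger one, $\LL\Bin(P^\vee)\otimes\kk$ and $\LL\Gamma(P^\vee)\otimes\kk$ are not $m$-naturally isomorphic, even as non-monoidal functors.
\end{enumerate}
\end{thrm*}

For $m=1$ and $\kk=\Z$ the condition says that $H_1(P)$ has no $2$-torsion. Outside this range the two algebras are not even abstractly isomorphic (\ref{prop:object}). Part 1 has a version for augmented algebras, which needs no finiteness assumption on $P$.

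The second result concerns the Dold-Puppe-Thom isomorphism \cite[Satz 4.16]{DP}. Let $\EM(P)$ be the generalized Eilenberg-MacLane space of $P$.

\begin{thrm*}[\ref{thrm:dpt}, \ref{cor:range}]
Let $\kk$ be any commutative ring and let $m,n\ge1$ be integers. Put $d=m+1$ if $n=1$, and $d=\lfloor m/2\rfloor+1$ if $n\ge2$. There is an $m$-natural monoidal isomorphism
$$\LL\Sym(P)\otimes\kk\simeq C_*(\EM(P);\kk)$$
on $D^{\le-n}(\Ab)$ if and only if $d!$ is invertible in $\kk$.
\end{thrm*}

For $m=1$, functoriality was known for free $A$ \cite{Touze}, and for finitely generated $A$ when $n\ge2$ \cite{Zak}. It fails integrally for $n=1$ \cite{Mik,BMT}. We obtain it for all abelian groups when $n\ge2$, and when $n=1$ and $2$ is inverted.

At the other extreme, $m=\infty$, Solomadin and Touz\'e \cite{ST} prove that $A\mapsto C_*(K(A,n);\kk)$ is a formal diagram over $\mathbb Q$-algebras and over no other ring. For $n\le2$ they also obtain formality on groups of small rank. Their negative result rests on a computation of the morphisms from this diagram to an additive functor, and our upper bounds start from the same computation. For chains on tori, the entry $\Z[1]$ of \eqref{table} is close to known results: see Petrov \cite{Pet} for the splitting in degrees $<p$ and the obstruction in degree $p$, and Achinger and Suh \cite{AS} for truncations of bounded length. At $p=2$ the entries with $n\ge2$ reflect the classical failure of functoriality of Moore spaces \cite{Car,BH}. Comparing homotopy $m$-categories with $m$ linear in $p$ is familiar from the algebraicity theorems of \cite{PP}.

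From \cite{Zak} we take the idea of comparing $F$ and $G$ on the chains of a based space, and the pair $\Bin,\Gamma$. The proof there realizes all morphisms of complexes by maps of Moore spaces, which is impossible in degree one. We instead construct an $m$-natural section of the counit $\tilde C_*(\EM(P))\to P$, compatible with the Whitehead tower. Moore spaces are then needed only one object at a time. This is done in Section \ref{sect:split}, and Section \ref{sect:dpt} applies it to Eilenberg-MacLane spaces. The upper bounds are proved in Section \ref{sect:bin}. For rings with torsion, two entries of \eqref{table} are in some cases determined only up to $1$; see \ref{rmrk:open}. Section \ref{sect:apps} gives an application to spectral sequences.

\section{Preliminaries}
All derived categories are $\infty$-categories, and we enlarge the universe when necessary. A complex is \emph{$j$-connective} if $H_i=0$ for $i<j$. Truncations $\tau$ are indexed homologically. We write ${}_pA$ for the kernel of $p$ on an abelian group $A$.

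\subsection{Categories $\Ab'$ and $\Ab''$}
As in \cite[2.1]{Zak}, let $\Ab'\simeq\Fin_*$ be the subcategory of $\mc L$ formed by the reduced free groups on finite based sets and the maps induced by based maps. Let $\Ab''$ be its image under $V\mapsto V^\vee$. The restrictions of a functor $F$ to these subcategories are denoted by $F'$ and $F''$. For exponential functors, a monoidal transformation $F'\to G'$ is the same as a map of augmented algebras $F(\Z)\to G(\Z)$, and a monoidal transformation $F''\to G''$ is the same as a map of augmented coalgebras.

For example, the map $\Z[t]\to\Z\langle\Z\rangle$ sending $t$ to $[1]-[0]$ defines
$$\theta\colon\Sym'\to\Z\langle-\rangle'.$$

\subsection{Derived functors}
The $\infty$-categories $D^{\le0}(\Ab)$ and of based spaces are obtained from $\mc L$ and $\Fin_*$ by freely adjoining sifted colimits \cite[5.5.8]{HTT}. So if $\mc V$ has sifted colimits, a functor $F\colon\mc L\to\mc V$ has a unique extension $\LL F\colon D^{\le0}(\Ab)\to\mc V$ that preserves them. It is the left Kan extension of $F$, and for $\mc V=D(\kk)$ it is the Dold-Puppe derived functor. Likewise a transformation $\phi'\colon F'\to G'$ extends to a transformation
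$$\phi'_X\colon\LL F(\tilde C_*X)\to\LL G(\tilde C_*X),$$
natural in the based space $X$.

We have $\LL\Z\langle P\rangle=C_*(\EM(P))$, where $\EM(P)=\Omega^\infty P$. We will use two classical results. The Dold-Thom theorem \cite{DT} says that $\theta_X$ is an equivalence for connected $X$. The d\'ecalage theorem \cite[I.4.3.2.1]{Ill} gives natural equivalences
\begin{equation}\label{eq:dec}
\LL\Sym^e(Q[1])\simeq\LL\Lambda^e(Q)[e],\qquad \LL\Sym^e(Q[2])\simeq\LL\Gamma^e(Q)[2e],\qquad Q\in D^{\le0}(\Ab).
\end{equation}

\subsection{Homotopy $m$-categories}
The homotopy $m$-category $h_m\mc E$ has the objects of $\mc E$ and the mapping spaces $\tau_{\le m-1}\Map_{\mc E}$, and $h_\infty\mc E=\mc E$. The functor $h_m$ preserves products, hence symmetric monoidal structures. Given $\Phi,\Psi\colon\mc C\to\mc E$, an \emph{$m$-natural transformation} $\Phi\to\Psi$ is a natural transformation between the induced functors $\mc C\to h_m\mc E$, or equivalently $h_m\mc C\to h_m\mc E$. By \cite[Proposition 5.1]{GHN}, the space of these is the end
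\begin{equation}\label{eq:end}
\int_{P\in\mc C}\tau_{\le m-1}\Map_{\mc E}(\Phi P,\Psi P).
\end{equation}

\begin{lemma}\label{lemma:window}
Let $m<\infty$. An $m$-natural isomorphism between $\Phi,\Psi\colon\mc C\to D(\kk)$ induces, for every $a$, an equivalence $\tau_{[a,a+m-1]}\Phi\simeq\tau_{[a,a+m-1]}\Psi$ of functors $\mc C\to D(\kk)$.
\end{lemma}
\begin{proof}
Mapping spaces between complexes with homology in $[a,a+m-1]$ are $(m-1)$-truncated. So the functor $\tau_{[a,a+m-1]}$ factors through $h_mD(\kk)$.
\end{proof}

\subsection{Admissible complexes}
For an integer $e\ge1$ put
$$c_1(e)=e-1,\qquad c_j(e)=2e-2\quad(j\ge2).$$

\begin{dfn}\label{dfn:adm}
Let $1\le m\le\infty$. The full subcategory $\mc A_m(\kk)\subset D^{<0}(\Ab)$ consists of the complexes $P$ such that, for each prime $p\notin\kk^\times$ and each $j\ge1$, the group $A=H_jP$ satisfies the following.
\begin{enumerate}
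\item[(a)] If $c_j(p)<m$, then $p$ is invertible on $A$.
\item[(b)] If $c_j(p)=m$ and $j\le2$, then $A$ is the direct sum of a free group and a group on which $p$ is invertible.
\item[(c)] If $c_j(p)=m$ and $j\ge3$, then the natural map ${}_pA\to A/p$ is zero.
\end{enumerate}
\end{dfn}

This category is closed under finite sums. For finitely generated $A$, condition (b) excludes $p$-torsion and (c) excludes summands $\Z/p$. Hence the perfect objects of $\mc A_m(\kk)$ are exactly those with $\lambda_\kk(P)\ge m$. They form a category $\mc A^{\perf}_m(\kk)$.

\section{Homotopy splitting of the counit}\label{sect:split}
Let $I(V)\subset\Z\langle V\rangle$ be the augmentation ideal and put $J_e=I/I^{e+1}$. On $\mc L$ we have $I^e/I^{e+1}=\Sym^e$, and in particular $J_1=\Id$. The projection $\epsilon\colon I\to\Id$ derives to the counit
$$\epsilon\colon\LL I(P)=\tilde C_*(\EM(P))\to P$$
of the adjunction between $\tilde C_*$ and $\EM$.

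\subsection{Moore spaces}
A \emph{tower} is a diagram $Y_1\leftarrow Y_2\leftarrow\cdots$ in $D(\Ab)$. Functors are applied to towers termwise. For $P\in D^{<0}(\Ab)$ let $WP=(\tau_{\ge j}P)_{j\ge1}$ be the Whitehead tower. Choose maps $\iota_j\colon H_jP[j]\to\tau_{\ge j}P$ inducing the identity on $H_j$. They give an equivalence $WP\simeq\bigoplus_jW(H_jP[j])$. The tower $W(A[j])$ is freely generated by $A[j]$ in position $j$, so
\begin{equation}\label{eq:prod}
\RHom(WP,Y)\simeq\prod_{j\ge1}\RHom(H_jP[j],Y_j),
\end{equation}
naturally in the tower $Y$.

\begin{lemma}\label{lemma:moore}
Let $P\in D^{<0}(\Ab)$ and let $s\colon WP\to\LL I(WP)$ be a map of towers with $\epsilon s\simeq\id$. Then there are a connected based space $X$, a map $\xi\colon X\to\EM(P)$ and an equivalence $u\colon\tilde C_*X\to P$ with $\tilde C_*(\xi)\simeq s_1u$.
\end{lemma}
\begin{proof}
This is a variant of the classical construction of homology decompositions. Fix $j$ and put $A=H_jP$. Take a CW model $Y$ of $\EM(\tau_{\ge j}P)$ whose $j$-skeleton is a wedge of $j$-spheres. Let $C$ be its reduced cellular complex. By the Hurewicz theorem $\epsilon$ identifies $H_jC$ with $A$, and then $s_j\iota_j\colon A[j]\to C$ induces the identity on $H_j$.

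The group $B\subset C_j$ of boundaries is free, and $[B\to C_j]$ is a resolution of $A[j]$. Represent $s_j\iota_j$ by a chain map $\sigma\colon[B\to C_j]\to C$. After a chain homotopy we may assume that $\sigma$ is the identity on $C_j$. The Hurewicz map
$$\pi_{j+1}(Y^{(j+1)},Y^{(j)})\to C_{j+1}$$
is onto, also for $j=1$. For each element $b$ of a basis of $B$, represent $\sigma(b)$ by a map $(D^{j+1},S^j)\to(Y^{(j+1)},Y^{(j)})$, and attach a cell to $Y^{(j)}$ along its boundary. We get a complex $X_j$ with reduced cellular chains $[B\to C_j]$, and a map $X_j\to Y$ inducing $\sigma$.

Now take $X=\bigvee_jX_j$, and let $u$ be the sum of the maps $\iota_j$.
\end{proof}

\subsection{The augmentation filtration}
\begin{lemma}\label{lemma:conn}
Let $Q$ be $j$-connective with $j\ge1$, and put $A=H_jQ$.
\begin{enumerate}
\item The complexes $\LL\Sym^e(Q)$ and $\LL I^e(Q)$ are $(j+c_j(e))$-connective.
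\item For a prime $p$, the group $H_{j+c_j(p)}\LL\Sym^p(Q)$ is naturally isomorphic to $\Lambda^pA$ if $j=1$, to $\Gamma^pA$ if $j=2$, and to $A/p$ if $j\ge3$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $M(0)=0$, then $\LL M$ preserves $i$-connective complexes, since these have free models vanishing below degree $i$. Together with \eqref{eq:dec} this proves part 1 for $\Sym^e$, and part 2 for $j\le2$.

Write $Q=\tilde C_*X$, with $X$ a connected wedge of Moore spaces. The map $\theta$ is an isomorphism modulo the $e$-th powers of the augmentation ideals, and $\theta_X$ is an equivalence. Hence $\LL I^e(Q)\simeq\bigoplus_{i\ge e}\LL\Sym^i(Q)$, which completes part 1.

For $j\ge3$ put $Q'=Q[-2]$ and $i=j-2\ge1$. On $\mc L$ there is a surjection $\Gamma^p(V)\to V/p$, $v^{[p]}\mapsto v$. Its kernel $M$ is the image of the product map from $\bigoplus_{0<a<p}\Gamma^a\otimes\Gamma^{p-a}$. On $Q'$, the derived functor of this sum is $2i$-connective, and that of the kernel of the product map is $i$-connective. So $\LL M(Q')$ is $(i+1)$-connective, and $H_i\LL\Gamma^p(Q')=H_iQ'/p$.
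\end{proof}

The linear map $\Z\langle V\rangle\to\Sym^eV$, $[v]\mapsto v^e$, vanishes on $I^{e+1}$. By polarization it sends $\prod_{i=1}^e([v_i]-1)$ to $e!\,v_1\cdots v_e$. So it defines a natural map
\begin{equation}\label{eq:delta}
\delta\colon J_e\to\Sym^e\quad\text{whose restriction to }\Sym^e\subset J_e\text{ is }e!.
\end{equation}

\subsection{The section}
Fix $\kk$ and $m$, and write $\mc A=\mc A_m(\kk)$. Let $\Sigma$ be the set of primes $\ell$ such that $\ell\in\kk^\times$ or $2\ell-2<m$. A subscript $\Sigma$ means that these primes are inverted. By \ref{dfn:adm}(a), for $P\in\mc A$ the complex $P_\Sigma$ is obtained from $P$ by inverting only the primes that are units in $\kk$.

\begin{prop}\label{prop:section}
On $\mc A$ there is an $m$-natural transformation of towers $s\colon WP\to\LL I(WP)_\Sigma$ such that $\epsilon s$ is $m$-naturally homotopic to the localization map $\eta\colon WP\to WP_\Sigma$.
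\end{prop}

For a functor $M\colon\mc L\to\Ab$ with $M(0)=0$, and for $P,Q\in\mc A$, put
$$\mc H_M(P,Q)=\RHom(WP,\LL M(WQ)_\Sigma),\qquad \mc N(M)=\int_{P\in\mc A}\tau_{\le m-1}\mc H_M(P,P).$$
We write $\pi_i$ for the homology of these complexes. By \eqref{eq:end}, $\pi_0\mc N(M)$ is the group of homotopy classes of $m$-natural transformations $W\to\LL M(W)_\Sigma$. We have to lift $\eta\in\pi_0\mc N(\Id)$ to $\pi_0\mc N(I)$.

By \eqref{eq:prod}, $\mc H_M(P,Q)$ is the product of the complexes $\RHom(H_jP[j],\LL M(\tau_{\ge j}Q)_\Sigma)$, which we call its \emph{factors}. Since $\Z$ has global dimension one, for a $(j+c)$-connective complex $Y$ we have
\begin{equation}\label{eq:ext}
\pi_i\RHom(A[j],Y)=0\quad(i<c-1),\qquad \pi_{c-1}\RHom(A[j],Y)=\Ext(A,H_{j+c}Y).
\end{equation}

\begin{lemma}\label{lemma:inv}
Let $\ell\le e$ be a prime and let $i\le m-1$. Then $\ell$ is invertible on $\pi_i$ of the $j$-th factor of $\mc H_{\Sym^e}(P,Q)$, except possibly when $j\ge3$, $e=\ell\notin\Sigma$ and $m=2e-2$.
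\end{lemma}
\begin{proof}
We may assume $\ell\notin\Sigma$, so that $\ell\notin\kk^\times$. By \ref{lemma:conn} and \eqref{eq:ext} the group vanishes if $c_j(e)>m$. So let $c_j(\ell)\le c_j(e)\le m$. If $c_j(\ell)<m$, then $\ell$ is invertible on $H_jP$ by \ref{dfn:adm}(a). Otherwise $e=\ell$ and $c_j(e)=m$, and the only group in question has the form $\Ext(H_jP,B)$. For $j\le2$, the prime $\ell$ is invertible on it by \ref{dfn:adm}(b).
\end{proof}

\begin{proof}[Proof of \ref{prop:section}]
By \ref{lemma:conn} and \eqref{eq:ext}, $\mc H_{I^{e+1}}$ is $(e-1)$-connective. Hence $\mc N(I)=\lim_e\mc N(J_e)$, and it is enough to find compatible lifts of $\eta$ to the groups $\pi_0\mc N(J_e)$. Call $e\ge2$ \emph{exceptional} if $e$ is a prime outside $\Sigma$ and $m=2e-2$. There is at most one such $e$.

1. Suppose that $e$ is not exceptional. By \ref{lemma:inv}, $e!$ is invertible on $\pi_i\mc H_{\Sym^e}$ for $i\le m-1$. By \eqref{eq:delta}, in these degrees $\delta/e!$ is a retraction of $\pi_i\mc H_{\Sym^e}\to\pi_i\mc H_{J_e}$. So in these degrees the long exact sequence of $\Sym^e\to J_e\to J_{e-1}$ breaks into split short exact sequences. Thus the projection and $\delta$ induce an equivalence of bifunctors
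$$\tau_{\le m-1}\mc H_{J_e}\simeq\tau_{\le m-1}\mc H_{J_{e-1}}\oplus\tau_{\le m-1}\mc H_{\Sym^e}.$$
Therefore $\pi_0\mc N(J_e)\to\pi_0\mc N(J_{e-1})$ is onto. If there is no exceptional integer, we are done.

2. Suppose that $p$ is exceptional. By step 1 it suffices to lift $\eta$ to $\pi_0\mc N(J_p)$. All primes below $p$ lie in $\Sigma$. So the truncated logarithm $v\mapsto\sum_{0<i<p}(-1)^{i-1}([v]-1)^i/i$ is a natural additive section $V_\Sigma\to J_{p-1}(V)_\Sigma$ of $\epsilon$. Pulling back $(J_p)_\Sigma$ along it gives an extension
$$0\to\Sym^p_\Sigma\to T\to\Id_\Sigma\to0,$$
and it suffices to lift $\eta$ to $\pi_0\mc N(T)$. The connecting map gives a transformation
$$\kappa_P\colon P\to\LL\Sym^p(P)_\Sigma[1],$$
which is natural on the whole $\infty$-category $D^{\le0}(\Ab)$. By \eqref{eq:delta} it is killed by $p!$, hence by $p$.

Let $\mc B=\tau_{\le m-1}\mc H_{\Sym^p}$, and let $o\in\pi_{-1}\int\mc B$ be the class of $\kappa_{WP}$. It is enough to show that $o=0$. Indeed, then $\eta$ lifts to the end of the fibre $\mc H'$ of $\mc H_{\Id}\to\mc B[1]$. The map $\mc H_T\to\mc H'$ has $m$-connective fibre, so it is an equivalence after applying $\tau_{\le m-1}$.

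3. For a tower $Y$ let $\gr_jY$ be the cofibre of $Y_{j+1}\to Y_j$. As $M(0)=0$, there is a map $\gr_j\LL M(WQ)\to\LL M(H_jQ[j])$, natural in $M$ and $Q$. It gives maps of bifunctors
$$\rho_j\colon\mc H_M(P,Q)\to\RHom\big(H_jP[j],\LL M(H_jQ[j])_\Sigma\big),$$
natural in $M$. In terms of \eqref{eq:prod}, $\rho_j$ is the projection to the $j$-th factor followed by the map induced by $\tau_{\ge j}Q\to H_jQ[j]$. For $j\ge3$ and abelian groups $A,B$, Lemma \ref{lemma:conn} and \eqref{eq:ext} give
$$\mc G_j(A,B):=\tau_{\le m-1}\RHom\big(A[j],\LL\Sym^p(B[j])_\Sigma\big)=\Ext(A,B/p)[m-1].$$
They also show that the induced map
$$\rho\colon\mc B(P,Q)\to\prod_{j\ge3}\mc G_j(H_jP,H_jQ)$$
is the projection onto the factors with $j\ge3$. By \ref{lemma:inv}, $p$ is invertible on the fibre of $\rho$, while $p$ kills the target of $\rho$. Both properties pass to ends. By the long exact sequence, the kernel of $\rho$ on $\pi_{-1}\int\mc B$ is uniquely $p$-divisible. Since $p\,o=0$, it remains to show that $\rho_j(o)=0$ for each $j\ge3$.

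4. The element $\rho_j(o)$ is the class of $\kappa_{H_jP[j]}$. With $A=H_jP$ and $B=H_jQ$, consider the maps of bifunctors of $(P,Q)$ induced by the inclusions of the $p$-torsion subgroups:
$$\mc G_j(A,B)\xrightarrow{\ \alpha\ }\mc G_j({}_pA,B)\xleftarrow{\ \beta\ }\mc G_j({}_pA,{}_pB).$$
Naturality of $\kappa$ gives $\alpha[\kappa_{A[j]}]=\beta[\kappa_{{}_pA[j]}]$ in $\pi_{-1}$ of the middle end. The map $\alpha$ is an equivalence, because $\Ext(A,U)=\Hom({}_pA,U)$ for every $\F_p$-vector space $U$. The map $\beta$ is induced by ${}_pB\to B/p$, which vanishes by \ref{dfn:adm}(c). These bifunctors are concentrated in a single degree, so $\beta$ is zero as a map of bifunctors. Hence $\rho_j(o)=0$.
\end{proof}

\subsection{Equivalence of left derived functors}
Let $\mc V$ be a cocomplete stable $\infty$-category in which every prime that is a unit of $\kk$ acts invertibly.

\begin{lemma}\label{lemma:loc}
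For $F\colon\mc L\to\mc V$ and $P\in\mc A_m(\kk)$, the map $\LL F(P)\to\LL F(P_\Sigma)$ is an equivalence. Moreover $\LL I(P)_\Sigma\simeq\LL I(P_\Sigma)$, naturally in $P\in D^{<0}(\Ab)$.
\end{lemma}
\begin{proof}
For connected $P$, the map $\EM(P)\to\EM(P_\Sigma)$ is a localization of connected simple spaces, so it localizes reduced homology. This gives the second assertion. For the first, use the formula
$$\LL F(P)=\int^{U\in\mc L}\Map(U,P)\otimes F(U),\qquad \Map(\Z^a,P)=\EM(P)^a.$$
The map $\Map(U,P)\to\Map(U,P_\Sigma)$ becomes a stable equivalence once the primes that are units in $\kk$ are inverted. So it induces an equivalence after tensoring with $F(U)$.
\end{proof}

\begin{thrm}\label{thrm:general}
Let $F,G\colon\mc L\to\mc V$ be functors and let $\phi'\colon F'\to G'$ be a transformation. There is an $m$-natural transformation $\phi\colon\LL F\to\LL G$ on $\mc A_m(\kk)$ such that each $\phi_P$ is isomorphic, as an arrow, to $\phi'_X$ for some connected based space $X$. In particular, $\phi$ is an isomorphism if $\phi'_X$ is one for all connected $X$.

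Suppose further that $\mc V$ is symmetric monoidal, with a tensor product preserving colimits in each variable, and that $F$, $G$ and $\phi'$ are symmetric monoidal. Then $\phi$ is a transformation of symmetric monoidal functors $(h_m\mc A_m(\kk),\oplus)\to(h_m\mc V,\otimes)$.
\end{thrm}
\begin{proof}
By \ref{lemma:loc}, the first term of the section $s$ of \ref{prop:section} is an $m$-natural map $s_1\colon P\to\tilde C_*\EM(P_\Sigma)$. Define $\phi_P$ as the composite
$$\LL F(P)\xrightarrow{\LL F(s_1)}\LL F(\tilde C_*\EM(P_\Sigma))\xrightarrow{\phi'_{\EM(P_\Sigma)}}\LL G(\tilde C_*\EM(P_\Sigma))\xrightarrow{\LL G(\epsilon)}\LL G(P_\Sigma)\xleftarrow{\ \sim\ }\LL G(P).$$
The first arrow is $m$-natural and the others are natural, so $\phi$ is $m$-natural.

Fix $P$. The map $s$ factors through a map $\bar s\colon WP_\Sigma\to\LL I(WP_\Sigma)$ with $\epsilon\bar s\simeq\id$. Let $X,\xi,u$ be given by \ref{lemma:moore} for $\bar s$. Then $\epsilon\circ\tilde C_*(\xi)\simeq u$, and naturality of $\phi'$ with respect to $\xi$ gives
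$$\LL G(\epsilon)\circ\phi'_{\EM(P_\Sigma)}\circ\LL F(\bar s_1)\circ\LL F(u)\simeq\LL G(\epsilon\circ\tilde C_*\xi)\circ\phi'_X\simeq\LL G(u)\circ\phi'_X.$$
By \ref{lemma:loc}, $\phi_P$ is therefore isomorphic to $\phi'_X$.

For the last assertion, recall that lax symmetric monoidal functors from a cocartesian monoidal $\infty$-category $\mc C$ to $\mc V$ are the same as functors $\mc C\to\CAlg(\mc V)$ \cite[2.4.3]{HA}. Thus $F$, $G$ and $\phi'$ lift to $\CAlg(\mc V)$. The forgetful functor to $\mc V$ is conservative and preserves sifted colimits \cite[3.2.3]{HA}. So the formula above defines $\phi$ as a transformation of functors
$$\mc A_m(\kk)\to h_m\CAlg(\mc V)\to\CAlg(h_m\mc V).$$
Since $(\mc A_m(\kk),\oplus)$ is cocartesian, this is a monoidal transformation.
\end{proof}

The functor $P\mapsto\LL F(P^\vee)$ is lax symmetric monoidal via the Alexander-Whitney map. This is the structure meant in part 2 below.

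\begin{thrm}\label{thrm:main}
Let $F,G$ be exponential functors over $\kk$, and let $1\le m\le\infty$.
\begin{enumerate}
\item An isomorphism $F(\Z)\simeq G(\Z)$ of augmented algebras gives an $m$-natural monoidal isomorphism $\LL F(P)\simeq\LL G(P)$ on $\mc A_m(\kk)$.
\item An isomorphism $F(\Z)\simeq G(\Z)$ of augmented coalgebras gives an $m$-natural monoidal isomorphism $\LL F(P^\vee)\simeq\LL G(P^\vee)$ on $\mc A^{\perf}_m(\kk)$.
\end{enumerate}
\end{thrm}
\begin{proof}
Part 1 is \ref{thrm:general} for $\mc V=D(\kk)$.

For part 2 take $\mc V=\Pro(D(\kk))^{\op}=\mathrm{Ind}(D(\kk)^{\op})$. Its tensor product extends that of $D(\kk)^{\op}$ and preserves colimits in each variable \cite[4.8.1]{HA}. Put $F^*(V)=F(V^\vee)\in\mc V$, and define $G^*$ in the same way. These functors are symmetric monoidal by flatness, and the coalgebra isomorphism is a monoidal isomorphism $(F^*)'\simeq(G^*)'$. By \ref{thrm:general} we get an $m$-natural monoidal isomorphism $\LL F^*\simeq\LL G^*$.

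Now apply $\lim\colon\Pro(D(\kk))\to D(\kk)$. This functor is right adjoint to a symmetric monoidal functor, so it is lax symmetric monoidal and preserves limits. If $P$ is perfect, it is represented by a simplicial object $P_\bullet$ of $\mc L$. Then $\lim\LL F^*(P)$ is the totalization of $F(P_\bullet^\vee)$, which is $\LL F(P^\vee)$ with its Alexander-Whitney structure.
\end{proof}

Being monoidal and natural for the diagonal and the addition of $P$, these isomorphisms respect products. They also respect coproducts whenever the monoidal structure is strong. This is always so in part 1, and in part 2 it holds, for example, when $\kk$ has finite global dimension.

\section{Coherence of the Dold-Puppe-Thom isomorphism}\label{sect:dpt}
\begin{thrm}\label{thrm:dpt}
On $\mc A_m(\kk)$ there is an $m$-natural symmetric monoidal isomorphism
$$\LL\Sym(P)\otimes\kk\simeq C_*(\EM(P);\kk).$$
\end{thrm}
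\begin{proof}
Apply \ref{thrm:general} to $\theta\otimes\kk$. By the Dold-Thom theorem, $\theta_X$ is an equivalence for connected $X$.
\end{proof}

For $m=1$, the only condition in \ref{dfn:adm} is (b) for $p=2$ and $j=1$. This gives the following.

\begin{cor}\label{cor:dpt}
There is an isomorphism of Pontryagin rings $H_*(K(A,n);\kk)\simeq H_*(\LL\Sym(A[n])\otimes\kk)$, functorial in $A$, in each of the following cases:
\begin{enumerate}
\item $n\ge2$, on all abelian groups;
\item $n=1$ and $2\in\kk^\times$, on all abelian groups;
\item $n=1$, on the direct sums of a free group and a uniquely $2$-divisible group.
\end{enumerate}
\end{cor}

By \eqref{eq:dec}, the second case gives a decomposition of the homology of an arbitrary abelian group,
$$H_i(A;\Z[\tfrac12])\simeq\bigoplus_e\LL_{i-e}\Lambda^e(A)[\tfrac12],$$
which is natural in $A$.

\section{Binomial algebras and optimality}\label{sect:bin}
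Let $\Bin(V)$ be the ring of integer-valued polynomial functions on $V^\vee$. The map $\binom xe\mapsto x^{[e]}$ is an isomorphism of augmented coalgebras $\Bin(\Z)\simeq\Gamma(\Z)$ \cite[Section 5]{Zak}, so \ref{thrm:main} applies to this pair. The next lemma is well known \cite{Toen,Horel}.

\begin{lemma}\label{lemma:bin}
For $P\in D^{<0}_{\perf}(\Ab)$ there are natural equivalences $\LL\Bin(P^\vee)\simeq C^*(\EM(P))$, compatible with products, and $\LL\Gamma(P^\vee)\simeq\LL\Sym(P)^\vee$.
\end{lemma}
\begin{proof}
The functions of degree $\le e$ on $V\in\mc L$ form the subgroup $(\Z\langle V\rangle/I^{e+1})^\vee$ of the ring $\Z\langle V\rangle^\vee$ of all functions. The quotient is $I^{e+1}(V)^\vee$. On a simplicial model of $P$ this quotient has no cohomology in degrees $\le e$, by \ref{lemma:conn}. Letting $e\to\infty$ gives the first equivalence. The second follows from $\Gamma^e(V^\vee)=\Sym^e(V)^\vee$ and the same connectivity estimate.
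\end{proof}

\subsection{The upper bounds}
We use three known results.
\begin{itemize}
\item In the category of functors from finite-dimensional $\F_p$-vector spaces to $\F_p$-vector spaces, $\Ext^i(\Id,\Id)=0$ for odd $i$ \cite{FLS}.
\item Pirashvili's lemma \cite{Pir}, \cite{FLS}: for functors from an additive category to $\kk$-modules, $\Ext^*(M,M_1\otimes M_2)=0$ if $M$ is additive and $M_1(0)=M_2(0)=0$.
\item Lazard's lemma \cite{Laz}: over any commutative ring, a symmetric homogeneous polynomial $f(x,y)$ of degree $p$ with $f(x,y)+f(x+y,z)=f(x,y+z)+f(y,z)$ is a scalar multiple of $C_p(x,y)=\big((x+y)^p-x^p-y^p\big)/p$.
\end{itemize}

\begin{thrm}\label{thrm:sharp}
Let $p\notin\kk^\times$ be a prime, let $R$ be $\Z$ or $\Z/p^r$, and let $n\ge1$ and $m>\lambda_p(R[n])$. If $R=\Z/p^r$ and $n\le2$, assume that $p^{r-1}\notin p^r\kk$. Then the functors
$$V\mapsto C_*(K(V,n);\kk)\qquad\text{and}\qquad V\mapsto\LL\Sym(V[n])\otimes\kk$$
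on finitely generated free $R$-modules are not $m$-naturally isomorphic. Neither are $\LL\Bin(V[n]^\vee)\otimes\kk$ and $\LL\Gamma(V[n]^\vee)\otimes\kk$.
\end{thrm}

Here the derived functors and the duals are taken over $\Z$. The extra assumption is automatic if $r=1$ or if $\kk$ has no $p$-torsion.

\begin{proof}
The second assertion follows from the first by \ref{lemma:bin} and $\kk$-linear duality, since all the complexes come from bounded complexes, or complexes bounded on one side, of finite type over $\Z$.

For the first assertion we may replace $\kk$ by $\kk\otimes R$, and so assume that $\kk$ is an $R$-algebra. Choose a maximal ideal $\mathfrak m\ni p$ and put $\F=\kk/\mathfrak m$. If $R=\Z/p^r$ and $n\le2$, then $p^{r-1}\ne0$ in $\kk$, and we choose $\mathfrak m$ to contain its annihilator.

Let $\mc F$ be the category of functors from finitely generated free $R$-modules to $\kk$-modules. Let $\Phi,\Psi\in D(\mc F)$ be the reduced parts of the two functors. Both are $n$-connective, and $H_n\Phi$ is the functor $\Id_\kk\colon V\mapsto V_\kk=V\otimes_R\kk$. Put $N=n+c_n(p)$. By \ref{lemma:conn} the weight $p$ summand of $\Psi$ is $N$-connective, with lowest homology
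$$T_\kk(V)=\Lambda^p_\kk(V_\kk)\ \ (n=1),\qquad\Gamma^p_\kk(V_\kk)\ \ (n=2),\qquad V_\kk/p\ \ (n\ge3).$$
So there is a morphism $\psi\colon\Psi\to T_\kk[N]$ that is surjective on $H_N$. Put $T_\F=T_\kk\otimes_\kk\F$.

1. We claim that \emph{no morphism $\Phi\to T_\F[N]$ is surjective on $H_N$.} Let $U_\bullet$ be the simplicial $R$-module corresponding to $R[n]$, and let $U_\bullet^*$ be its $R$-dual. Then $K(V,n)=V\otimes_RU_\bullet$. The functor $\kk\langle V\otimes_RU_i\rangle=\kk\langle\Hom_R(U_i^*,V)\rangle$ is projective in $\mc F$. So, as in \cite{ST}, the Yoneda lemma gives
$$\Hom_{D(\mc F)}(\Phi,M[i])=H^i(M(U_\bullet^*))\qquad\text{whenever }M(0)=0.$$

If $n\ge2$, the functor $T_\F$ surjects onto $\Id_\F\colon V\mapsto V\otimes_R\F$. The complex $\Id_\F(U_\bullet^*)$ has cohomology only in degree $n\ne N$. So every morphism $\Phi\to\Id_\F[N]$ is zero, and the claim follows.

If $n=1$, then $N=p$, $U_i=R^i$, and $V\otimes_RU_\bullet$ is the bar construction. The space $T_\F(U_p^*)$ is one-dimensional. So every morphism $\Phi\to T_\F[p]$ is given by a multiple of the cochain $[v_1|\dots|v_p]\mapsto v_1\wedge\dots\wedge v_p$. For $V=R^p$, with coordinates $x_i\in H^1(V;\F)$, the class of this cochain is
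$$\sum_\sigma\sgn(\sigma)\,x_{\sigma(1)}\cup\dots\cup x_{\sigma(p)}=p!\,x_1\cup\dots\cup x_p=0.$$
This proves the claim.

2. Suppose that the two functors are $m$-naturally isomorphic, with $m\ge N-n+1$. By \ref{lemma:window}, applied to the interval $[n,N]$, we have $\tau_{\le N}\Phi\simeq\tau_{\le N}\Psi$. Then $\psi$ gives a morphism that contradicts step 1. This settles the cases in which $\lambda_p(R[n])=N-n$.

3. In the remaining cases $R=\Z/p^r$, either $n\le2$ or $r=1$, and $m\ge N-n$. Applying \ref{lemma:window} to $[n+1,N]$, we obtain from $\psi$ a morphism $\tau_{\ge n+1}\Phi\to T_\kk[N]$ that is surjective on $H_N$. In view of the triangle
$$\Id_\kk[n-1]\to\tau_{\ge n+1}\Phi\to\Phi,$$
the obstruction to extending it to $\Phi$ lies in $\Ext^{N-n+1}_{\mc F}(\Id_\kk,T_\kk)$. We will show that the map
\begin{equation}\label{eq:zero}
\Ext^{N-n+1}_{\mc F}(\Id_\kk,T_\kk)\to\Ext^{N-n+1}_{\mc F}(\Id_\kk,T_\F)
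\end{equation}
is zero. Then the composite with $T_\kk\to T_\F$ extends to $\Phi$, which again contradicts step 1.

Let $n\ge3$ and $r=1$. By adjunction, the target of \eqref{eq:zero} is $\Ext^{2p-1}(\Id,\Id\otimes\F)$, computed in functors to $\F_p$-vector spaces. The functor $\Id\otimes\F$ is a summand of a product of copies of $\Id$. So this group vanishes by \cite{FLS}.

4. Let $n\le2$. Over both $\kk$ and $\F$ there are exact Koszul complexes
$$0\to\Lambda^p\to\Lambda^{p-1}\otimes\Sym^1\to\dots\to\Sym^p\to0,\qquad 0\to\Gamma^p\to\Gamma^{p-1}\otimes\Lambda^1\to\dots\to\Lambda^p\to0.$$
Pirashvili's lemma applies to the $p-1$ middle terms of each. Since $N-n+1=n(p-1)+1$, this identifies \eqref{eq:zero} with
$$\Ext^1_{\mc F}(\Id_\kk,\Sym^p_\kk)\to\Ext^1_{\mc F}(\Id_\kk,\Sym^p_\F).$$

Consider an extension $0\to\Sym^p_\kk\to E\to\Id_\kk\to0$, and choose $z\in E(R)$ lifting $1$. For $v\in V=\Hom(R,V)$ put $t(v)=E(v)(z)$. This is a natural set-theoretic lift of $V\to V_\kk$, and $t(0)=0$ because $E(0)=0$. For the basis $x,y$ of $R^2$, the element
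$$t(x+y)-t(x)-t(y)\in\Sym^p_\kk(\kk^2)$$
is a symmetric cocycle. By Lazard's lemma it equals $aC_p(x,y)$ for some $a\in\kk$. Put $q=p^r$. Substitute $(ix,x)$ for $(x,y)$ and sum over $0<i<q$. This gives
$$0=t(qx)-q\,t(x)=a\,\frac{q^p-q}{p}\,x^p=-p^{r-1}a\,x^p.$$
So $a$ annihilates $p^{r-1}$, and hence $a\in\mathfrak m$. Therefore $t$ becomes additive in the extension pushed out to $\Sym^p_\F$. Its $\kk$-linear extension splits that extension. Thus \eqref{eq:zero} is zero.
\end{proof}

\subsection{The exact range}
\begin{cor}\label{cor:largest}
Let $\kk$ be torsion-free, and let $\mc C\subset D^{<0}_{\perf}(\Ab)$ be a full subcategory closed under finite sums and summands. The following are equivalent.
\begin{enumerate}
\item $\lambda_\kk(P)\ge m$ for all $P\in\mc C$.
\item For all exponential functors $F,G$ with isomorphic augmented coalgebras, $\LL F(P^\vee)$ and $\LL G(P^\vee)$ are $m$-naturally and monoidally isomorphic on $\mc C$.
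\item $\LL\Bin(P^\vee)\otimes\kk$ and $\LL\Gamma(P^\vee)\otimes\kk$ are $m$-naturally isomorphic on $\mc C$.
\item $\LL\Sym(P)\otimes\kk$ and $C_*(\EM(P);\kk)$ are $m$-naturally isomorphic on $\mc C$.
\end{enumerate}
\end{cor}
\begin{proof}
The first condition implies the second by \ref{thrm:main} and the fourth by \ref{thrm:dpt}. The second implies the third. If the first fails, then $\mc C$ contains all finite sums of copies of some $R[n]$ with $\lambda_p(R[n])<m$, where $p\notin\kk^\times$. By \ref{thrm:sharp} the third and the fourth then fail.
\end{proof}

\begin{cor}\label{cor:range}
Let $\kk$ be any commutative ring and let $m<\infty$. Put $d=m+1$ if $n=1$, and $d=\lfloor m/2\rfloor+1$ if $n\ge2$. If $d!\in\kk^\times$, then $\mc A_m(\kk)\supset D^{\le-n}(\Ab)$, so \ref{thrm:main} and \ref{thrm:dpt} apply to all $n$-connective complexes (perfect ones, in the coalgebra case). If $d!\notin\kk^\times$, then conditions 2--4 of \ref{cor:largest} all fail for $\mc C=D^{\le-n}_{\perf}(\Ab)$.
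\end{cor}
\begin{proof}
We have $d!\in\kk^\times$ iff $c_n(p)>m$ for all primes $p\notin\kk^\times$. In that case \ref{dfn:adm} imposes no condition in degrees $\ge n$. Otherwise apply \ref{thrm:sharp} with $R=\Z/p$.
\end{proof}

For $m=1$ and $\kk=\Z$ the obstruction is visible on each single object, even if we allow $H_0P\ne0$.

\begin{prop}\label{prop:object}
Let $P\in D^{\le0}_{\perf}(\Ab)$. Then $\LL\Bin(P^\vee)$ and $\LL\Gamma(P^\vee)$ are isomorphic as algebras in $h_1D(\Z)$ if and only if $H_0P=0$ and $H_1P$ has no $2$-torsion.
\end{prop}
\begin{proof}
Sufficiency is part of \ref{thrm:main}.

Suppose that $H_0P\ne0$, and choose a prime $\ell$ with $\Hom(H_0P,\F_\ell)\ne0$. The identity $x^\ell=x$ holds in $\Bin(V)/\ell$, hence in $H^0(\LL\Bin(P^\vee)\otimes\F_\ell)$. But the weight one part of $H^0(\LL\Gamma(P^\vee)\otimes\F_\ell)$ is $\Hom(H_0P,\F_\ell)\ne0$, and its elements satisfy $x^\ell=\ell!\,x^{[\ell]}=0$.

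Suppose that $H_0P=0$ and that $R=\Z/2^r$ is a summand of $H_1P$. Then $K(R,1)$ is a retract of $\EM(P)$. The fundamental class in $H^1(K(R,1);R)$ has non-zero square \cite[Example 3.41]{Hat}. By \ref{lemma:bin}, some class in $H^1(\LL\Bin(P^\vee)\otimes R)$ has non-zero square. On the other hand, $H^1(\LL\Gamma(P^\vee)\otimes R)$ lies in weight one, by \ref{lemma:conn}. Each of its elements is a map $R[-1]\to P^\vee\otimes R$, and so is the image of a weight one class under an algebra map from $\LL\Gamma_R(R[-1])$. The weight two part of the latter algebra is dual to $\LL\Sym_R^2(R[1])=\Lambda^2_R(R)[2]=0$. So all these squares vanish.
\end{proof}

\begin{rmrk}\label{rmrk:open}
For a ring with torsion, \ref{thrm:sharp} leaves one case undecided. Suppose that $p\notin\kk^\times$ and $p^{r-1}\in p^r\kk$, as for $\kk=\F_p$ and $r\ge2$. Consider the sums of copies of $E=\Z/p^r[n]$ with $n\le2$. The comparison holds for $m=\lambda_p(E)$. It fails for $m=\lambda_p(E)+2$ by steps 1 and 2 above, which do not use the extra assumption. We do not decide the value in between.
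\end{rmrk}

\section{Applications}\label{sect:apps}
Let $A\colon\mc J\to\Ab$ be a diagram of abelian groups, and let $n\ge1$. Consider the spectral sequence
\begin{equation}\label{eq:ss}
E^2_{s,t}=H_s\big(\mc J;H_t(K(A,n);\kk)\big)\Rightarrow H_{s+t}\big(\operatorname{hocolim}_{\mc J}K(A,n);\kk\big).
\end{equation}
When $\mc J$ is a group, this is the Serre spectral sequence of a split fibration with fibre $K(A,n)$.

\begin{cor}
Suppose that $m<\infty$ and that $A(i)[n]\in\mc A_m(\kk)$ for all objects $i$ of $\mc J$. Then the decomposition $\Sym=\bigoplus_e\Sym^e$ induces a weight grading on the pages $E^2,\dots,E^{m+1}$ of \eqref{eq:ss}, and the differentials $d^2,\dots,d^m$ preserve it.

For a $\Z_{(p)}$-algebra $\kk$ this applies to every diagram of abelian groups, with $m=2p-3$ if $n\ge2$, and with $m=p-2$ if $n=1$ and $p$ is odd.
\end{cor}
\begin{proof}
By \ref{thrm:dpt} and \ref{lemma:window}, the truncations of $C_*(K(A,n);\kk)$ and of $\LL\Sym(A[n])\otimes\kk$ to any $m$ consecutive degrees are equivalent as diagrams on $\mc J$. All these equivalences induce the same isomorphism on homology, and so they identify the two $E^2$-pages. Regarded as an additive relation from the row $t$ to the row $t+r-1$ of $E^2$, the differential $d^r$ is determined by the truncation $\tau_{[t,t+r-1]}$. Hence the differentials of the two spectral sequences agree for $r\le m$. The spectral sequence of $\LL\Sym(A[n])\otimes\kk$ is a direct sum over the weights, and the first assertion follows. The second follows from \ref{cor:range}.
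\end{proof}

\end{document}
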